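\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\se}{\mathsf e}
\newcommand{\sn}{\mathsf n}
\newcommand{\sW}{\mathsf W}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The optimal Calder\'on--Zygmund range]{The optimal range of
Calder\'on--Zygmund estimates for higher order systems with $p(x)$ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

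\begin{abstract}
For weak solutions $u:\Omega\subset\bR^n\to\bR^N$, $n\ge3$, of
\[
 \dv^m A(x,D^mu)=\dv^m\bigl(|F|^{p(x)-2}F\bigr),\qquad m\ge2,
\]
we prove that $|F|^{p(\cdot)}\in L^q_{loc}$ implies
$|D^mu|^{p(\cdot)}\in L^q_{loc}$ for $1<q\le\frac n{n-2}+c\,\frac\nu L$, where
$L/\nu$ is the ellipticity ratio. We show that the number $\frac n{n-2}$ is
optimal for all $n\ge3$, $m\ge2$ and $N\ge1$, in particular for scalar equations.
With an explicit number of components, which is one for even $m\ge4$, the order
$\nu/L$ of the gain is optimal too, and $\frac n{n-2}$ is optimal for each
constant growth exponent, even among minimizers.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the Calder\'on--Zygmund theory of nonlinear
elliptic systems of higher order extends. Let $n\ge3$, $m\ge2$, $N\ge1$, and let
$\Omega\subset\bR^n$ be a bounded domain. We study solutions of
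\begin{equation}\label{sys}
 \int_\Omega\ip{A(x,D^mu)}{D^m\varphi}\,dx
 =\int_\Omega\ip{|F|^{p(x)-2}F}{D^m\varphi}\,dx
\end{equation}
for all compactly supported $\varphi\in W^{m,p(\cdot)}(\Omega;\bR^N)$. The field
$A$ has $p(x)$ growth, with ellipticity constants $\nu\le L$. The question is for
which $q>1$ one has
\begin{equation}\label{CZ}
 |F|^{p(\cdot)}\in L^q_{loc}(\Omega)\quad\Longrightarrow\quad
 |D^mu|^{p(\cdot)}\in L^q_{loc}(\Omega).
\end{equation}

For scalar second order equations and for the $p(x)$-Laplace system, every $q$ is
admissible by Acerbi and Mingione \cite{AM}. Their estimate and their hypotheses
on $p$ have since been refined, see \cite{DS,HLO}. For general second order
systems Kristensen and Mingione \cite{KM} obtained a bounded range. For $m\ge2$,
Habermann \cite[Theorem 2.2]{H} proved \eqref{CZ} for $q<\frac n{n-2}+\delta$,
with an unspecified $\delta>0$ depending on $L/\nu$.

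The counterexamples known to us do not decide whether this restriction is the
right one. The non-Lipschitz minimizers of \v Sver\'ak and Yan \cite{SY} concern
vector valued problems with $m=1$, and do not approach the critical rate of
blow-up. Maz'ya's higher order examples \cite{Ma} have coefficients that are
discontinuous in $x$ or depend on lower order derivatives. Bhattacharya and
Skorobogatova \cite{BS} recently found a singular scalar minimizer for $m=2$ and
$n\ge5$. Its Hessian is bounded, so it places no restriction on $q$.

We prove \eqref{CZ} with $\delta=c\,\nu/L$, and we show that $\frac n{n-2}$ cannot
be replaced by any larger number independent of $L/\nu$, whatever $n$, $m$ and $N$
are. So at higher order, scalar equations have the same limiting exponent as
systems. This is the main result. A second family of examples shows that the order
$\nu/L$ is exact, and treats all growth exponents.

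The estimate is proved by the freezing scheme of \cite{AM,H}, combined with a
reverse H\"older inequality whose constant is linear in $L/\nu$. In the
counterexamples we follow \cite{SY,MS} in prescribing the solution and its stress
first and constructing $A$ afterwards. Our scalar example starts from a
homogeneous solution of the \emph{wave} equation. Its Hessian lies in a
hyperplane, so the normal component of the stress does not affect monotonicity and
is free to solve the equation. A Hessian of degree $-\alpha$ is continuous across
the light cone when $\alpha<\frac{n-2}2$, which is the range we need. The main
work is to smooth the solution along this cone without losing monotonicity.

\section{Notations and Setting}

We identify $\odot^m(\bR^n,\bR^N)$, with the Euclidean product of tensors, with
$\bR^\cN$. The map $z\mapsto A(x,z)$ is continuous on $\bR^\cN$ and $C^1$ away
from $0$. For some $\mu\in[0,1]$, writing $|z|_\mu=(\mu^2+|z|^2)^{1/2}$, we assume
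\begin{gather}
 \ip{D_zA(x,z)\lambda}{\lambda}\ge\nu|z|_\mu^{p(x)-2}|\lambda|^2,\quad
 |D_zA(x,z)|\le L|z|_\mu^{p(x)-2},\quad |A(x,z)|\le L|z|_\mu^{p(x)-1},\label{A1}\\
 |A(x,z)-A(y,z)|\le L\,\omega(|x-y|)
 \bigl(|z|_\mu^{p(x)-1}+|z|_\mu^{p(y)-1}\bigr)\bigl|\log|z|_\mu^2\bigr|,\label{A2}\\
 1<\gamma_1\le p(x)\le\gamma_2,\qquad |p(x)-p(y)|\le\omega(|x-y|),\qquad
 \lim_{\rho\downarrow0}\omega(\rho)\log\tfrac1\rho=0,\label{A3}
\end{gather}
where $\omega$ is a concave modulus of continuity. This is the setting of
\cite{H}, with the upper bound for $D_zA$ read as a bound for the norm, as it is
used there.

\begin{theorem}\label{T1}
There is $c_0\equiv c_0(n,N,m,\gamma_1,\gamma_2)>0$ with the following property.
Let $u\in W^{m,p(\cdot)}(\Omega;\bR^N)$ solve \eqref{sys} under
\eqref{A1}--\eqref{A3}. Then \eqref{CZ} holds for
\[
 1<q\le\frac n{n-2}+c_0\,\frac\nu L .
\]
More precisely, let $\Omega'\Subset\Omega$ and
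$K:=1+\int_{\Omega'}(1+|D^mu|^{p(x)}+|F|^{p(x)q})\,dx<\infty$. Then for all balls
$B_{4R}\Subset\Omega'$ with $R\le R_0$,
\begin{equation}\label{est}
 \Bigl(\fint_{B_R}|D^mu|^{p(x)q}dx\Bigr)^{1/q}\le c\fint_{B_{4R}}|D^mu|^{p(x)}dx
 +c\Bigl(\fint_{B_{4R}}|F|^{p(x)q}dx+1\Bigr)^{1/q}.
\end{equation}
Here $c\equiv c(n,N,m,\gamma_1,\gamma_2,\nu,L,q)$, and $R_0$ depends also on
$\omega$ and $K$.
\end{theorem}

The factor $K^\eps$ of \cite{H} does not appear in \eqref{est}. For $m=1$,
estimates of this form are known, see \cite{HLO}. Our main statement is the
following converse.

\begin{theorem}\label{T2}
Let $n\ge3$, $m\ge2$, $N\ge1$ and $\frac{n-3}2<\alpha<\frac{n-2}2$. There are a
field $A=A(z)$, smooth away from $0$ and satisfying \eqref{A1} with $p\equiv2$ for
some $\nu,L$, and a solution $u\in W^{m,2}(B_1;\bR^N)$ of \eqref{sys} with $F=0$,
such that $|D^mu|\approx|x|^{-\alpha}$. In particular, for every $q>\frac n{n-2}$
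the implication \eqref{CZ} fails for some autonomous scalar equation.
\end{theorem}

For the last theorem put
\[
 N_0=1\ \text{ if $m\ge4$ is even},\qquad N_0=n\ \text{ if $m$ is odd},\qquad
 N_0=\tfrac{n(n+1)}2\ \text{ if $m=2$}.
\]

\begin{theorem}\label{T3}
Let $n\ge3$, $m\ge2$ and $N\ge N_0$.
\begin{itemize}
\item[(i)] There is $C_0\equiv C_0(n,m)$ such that, whenever $L/\nu\ge C_0$, the
implication \eqref{CZ} fails for $q=\frac n{n-2}+C_0\frac\nu L$, $F=0$ and some
$A=A(z)$ satisfying \eqref{A1} with $p\equiv2$ and the given $\nu,L$.
\item[(ii)] Let $1<p<\infty$ and $q>\frac n{n-2}$. There is a convex $f$, smooth
away from $0$, such that $A=Df$ satisfies \eqref{A1} with $\mu=0$, and
$\int f(D^mu)\,dx$ has a local minimizer $u\in W^{m,p}(B_1;\bR^N)$ with
$|D^mu|^p\notin L^q_{loc}(B_1)$. For even $m\ge4$ and $N=1$, this minimizer is a
multiple of a power of $|x|$.
\end{itemize}
\end{theorem}

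\begin{remark}
Let $q_*$ be the supremum of the $q$ for which \eqref{CZ} holds throughout the
class \eqref{A1}--\eqref{A3}. Then $q_*\to\frac n{n-2}$ as $L/\nu\to\infty$ if
$2\in[\gamma_1,\gamma_2]$ or if $N\ge N_0$. If both conditions hold, then
$q_*-\frac n{n-2}\approx\nu/L$ for large $L/\nu$. We do not determine this rate
in the other cases. Nor do we determine the limit when $2\notin[\gamma_1,\gamma_2]$
and $N<N_0$. The field in Theorem \ref{T2} is not claimed to be a gradient.
\end{remark}

\subsubsection*{Remarks on the notation}
The letters $c,C$ denote positive constants that may vary, and $\approx$ means
comparable up to such constants. The operator $\dv^m$ is $(-1)^m$ times the formal
adjoint of $D^m$. \emph{Homogeneous} means positively homogeneous. A homogeneous
function is \emph{smooth} if it is $C^\infty$ away from the origin, and
convergence of such functions refers to the unit sphere. For a linear map, $B>0$
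means $\ip{Bz}z>0$ for $z\ne0$. Given two points $x,\tilde x$ we write
$\tilde g=g(\tilde x)$ and $[g]=g(x)-g(\tilde x)$.

\section{A priori estimates}

In this section and the next, $p\in[\gamma_1,\gamma_2]$ is constant, $A=A(z)$
satisfies \eqref{A1}, and $w\in W^{m,p}$ solves $\dv^mA(D^mw)=0$ in a ball $S$.
For $V_\mu(z)=|z|_\mu^{(p-2)/2}z$ we have the standard inequalities
\begin{equation}\label{V}
\begin{gathered}
 |V_\mu(z)-V_\mu(z')|\approx(\mu+|z|+|z'|)^{\frac{p-2}2}|z-z'|,\\
 \nu|V_\mu(z)-V_\mu(z')|^2\le c\ip{A(z)-A(z')}{z-z'},\\
 |A(z)-A(z')|\le cL(\mu+|z|+|z'|)^{p-2}|z-z'|,
\end{gathered}
\end{equation}
with constants independent of $\nu,L$. Put $Z=D^mw$ and $V=V_\mu(Z)$. By
\cite[Lemma 3.1 and its proof]{H}, $w\in W^{m+1,p}_{loc}$ if $p<2$, and for every
$p$ we have $V\in W^{1,2}_{loc}$ with
\begin{equation}\label{cacc}
 \int_{B_r}|DV|^2dx\le\frac C{r^2}\int_{B_{2r}}(1+|Z|^p)\,dx,\qquad B_{2r}\Subset S,
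\end{equation}
where $C$ depends also on $L/\nu$.

\begin{Lem}\label{RH}
Let $t=\frac{2n}{n+1}$. There is $c\equiv c(n,N,m,\gamma_1,\gamma_2)$ such that
\[
 \fint_{B_r}|DV|^2dx\le c\,\frac L\nu\Bigl(\fint_{B_{2r}}|DV|^tdx\Bigr)^{2/t}
 \qquad\text{whenever }B_{2r}\Subset S.
\]
\end{Lem}

\begin{proof}
By scaling let $r=1$. Choose $z_0$ with $V_\mu(z_0)=\fint_{B_2}V$, and the
polynomial $P$ with $D^mP=z_0$ and $\int_{B_2}D^k(w-P)=0$ for $k<m$. Set
\[
 Y=\sum_{k=0}^m|D^k(w-P)|,\qquad \Phi(s)=(\mu+|z_0|+s)^{p-2}s^2 .
\]
The conjugate exponent $t'=\frac{2n}{n-1}$ is also the Sobolev exponent of $t$.
Since $\Phi$ is doubling and $\Phi(s)/s$ increases, $\Phi^{t'/2}$ is comparable to
a convex doubling function. Poincar\'e's inequality holds in integral form for
such functions, by the Riesz potential bound and Jensen's inequality. Applying it
$m$ times and using \eqref{V}, we get
\begin{equation}\label{poin}
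 \|\Phi(Y)^{1/2}\|_{L^{t'}(B_2)}\le c\|V-V_\mu(z_0)\|_{L^{t'}(B_2)}
 \le c\|DV\|_{L^t(B_2)}.
\end{equation}
Let $0\le\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $\Delta_h$ be a
difference quotient in a coordinate direction. Testing with
$\Delta_{-h}(\eta\Delta_h(w-P))$ gives
\[
 \nu\int\eta|\Delta_hV|^2dx\le c|I_h|,\qquad
 I_h=\int\ip{\Delta_hA(Z)}{\Xi_h}\,dx,
\]
where $\Xi_h=\sum_{k=1}^m\binom mkD^k\eta\odot\Delta_hD^{m-k}(w-P)$.

If $p\ge2$, the integrand is at most
$cL(\mu+|Z|+|Z+h\Delta_hZ|)^{\frac{p-2}2}|\Delta_hV||\Xi_h|$. The three factors
converge locally in $L^{2p/(p-2)}$, $L^2$ and $L^p$. Since $|Z|\le|z_0|+Y$,
\[
 \limsup_{h\to0}|I_h|\le cL\int_{B_2}|DV|\,\Phi(Y)^{1/2}dx .
\]
If $p<2$, then $\Xi_h$ converges in $W^{1,p}$, and
$(\mu+|z_0|+|Z|)^{\frac{p-2}2}|DZ|\le c|DV|$ a.e. Moving $\Delta_h$ onto $\Xi_h$
and using \eqref{V}, we find
\[
 \limsup_{h\to0}|I_h|\le c\int_{B_2}|A(Z)-A(z_0)|(|DZ|+Y)\,dx
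 \le cL\int_{B_2}\bigl(|DV|\,\Phi(Y)^{1/2}+\Phi(Y)\bigr)dx .
\]
In both cases H\"older's inequality and \eqref{poin} finish the proof.
\end{proof}

\section{A quantitative Gehring improvement}

We use Gehring's lemma in the form due to Bojarski and Iwaniec
\cite[Section 4]{BI}. If $t<2$, $\mathsf K\ge1$, and $g\ge0$ satisfies
$\fint_{B_r}g^2\le\mathsf K(\fint_{B_{2r}}g^t)^{2/t}$ on all balls, then
$(\fint_{B_r}g^{2+\eps})^{1/(2+\eps)}\le C(\fint_{B_{2r}}g^2)^{1/2}$ for
$\eps\le c(n,t)/\mathsf K$, with $C\equiv C(n,t,\mathsf K)$.

\begin{Lem}\label{frozen}
There is $c_0\equiv c_0(n,N,m,\gamma_1,\gamma_2)>0$ such that, for $S=3B$ and
$\bar q=\frac n{n-2}+2c_0\frac\nu L$,
\[
 \Bigl(\fint_{2B}|D^mw|^{p\bar q}dx\Bigr)^{1/\bar q}\le C\fint_{3B}(1+|D^mw|^p)\,dx,
 \qquad C\equiv C(n,N,m,\gamma_1,\gamma_2,L/\nu).
\]
\end{Lem}

\begin{proof}
By Lemma \ref{RH}, Gehring's lemma applies to $|DV|$ with
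$\eps=4c_0\nu/L\le\frac12$. The Sobolev exponent of $2+\eps$ is at least
$\frac{2n}{n-2}+\eps=2\bar q$. Now use Sobolev's inequality for $V$, the estimate
\eqref{cacc} and a covering of $2B$.
\end{proof}

\section{A real variable lemma}

The following is Shen's version \cite[Theorem 4.2.3]{Sh} of the method of
Caffarelli and Peral \cite{CP}, written for the squares of his functions.

\begin{Lem}\label{shen}
Let $1<q<\bar q$ and $C_1\ge1$. There are $\eta_0,C>0$, depending on
$n,q,\bar q,C_1$, with the following property. Let $0\le H\in L^1(4B_0)$ and
$0\le g\in L^q(4B_0)$. Suppose that for each ball $B\subset2B_0$ with
$|B|\le4^{-n}|B_0|$ we have $H\le H_1+H_2$ on $2B$, where $H_i\ge0$ and
\[
 \Bigl(\fint_{2B}H_1^{\bar q}\Bigr)^{1/\bar q}\le C_1\Bigl(\fint_{4B}H+\fint_Bg\Bigr),
 \qquad \fint_{2B}H_2\le\eta_0\fint_{4B}H+\fint_Bg .
\]
Then $(\fint_{B_0}H^q)^{1/q}\le C\fint_{4B_0}H+C(\fint_{4B_0}g^q)^{1/q}$.
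\end{Lem}

\section{Some technicalities}

The lemmas of this section produce a field $A$ from a prescribed stress $\Sigma$.

\begin{Lem}\label{divlem}
Let $\beta\in(0,n)\setminus\mathbb Z$, and let $\Sigma$ be a smooth field of
symmetric $m$-tensors, homogeneous of degree $-\beta$. Then
\[
 \cR\Sigma:=\Sigma-\frac{x^{\otimes m}\dv^m\Sigma}{\prod_{i=1}^m(n-\beta-i)}
\]
satisfies $\dv^m\cR\Sigma=0$ away from $0$. If $\dv^m\Sigma=0$ away from $0$, then
$\dv^m\Sigma=0$ in $\mathcal D'(\bR^n)$.
\end{Lem}

\begin{proof}
For the first claim apply $m$ times Euler's identity $\dv(xg)=(n+\deg g)g$. For
the second, a nonzero homogeneous distribution supported at $0$ has integer degree.
\end{proof}

\begin{Lem}\label{smooth}
Let $\cM\subset\bR^\cN$ be a closed cone.
\begin{itemize}
\item[(a)] Let $A_1$ be $1$-homogeneous, $L$-Lipschitz and $C^\infty$ near
$\cM\setminus\{0\}$, with $\ip{A_1(z)-A_1(z')}{z-z'}\ge\nu|z-z'|^2$. Then there is
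a smooth $1$-homogeneous $A$, equal to $A_1$ on $\cM$, which satisfies \eqref{A1}
with $p\equiv2$ and constants $\nu/2$, $2L$.
\item[(b)] Let $p>1$, $\kappa>0$, and let $f_1$ be convex, $p$-homogeneous and
$C^\infty$ near $\cM\setminus\{0\}$. Then there is a smooth $p$-homogeneous $f$
with $D^2f>0$, equal to $f_1+\kappa|z|^p$ near $\cM\setminus\{0\}$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $j_\delta$ be a smooth approximate identity on $SO(\cN)$. Let $\chi$ be a
$0$-homogeneous cut-off, equal to $1$ near $\cM\setminus\{0\}$ and supported where
$A_1$, respectively $f_1$, is $C^\infty$. The field
$A^\delta(z)=\int g^TA_1(gz)j_\delta(g)\,dg$ is smooth, because $SO(\cN)$ is
transitive on spheres. It has the same constants as $A_1$ and tends to $A_1$
uniformly. So $A=\chi A_1+(1-\chi)A^\delta$ works for small $\delta$. Likewise
$f^\delta(z)=\int f_1(gz)j_\delta(g)\,dg$ is smooth and convex, and tends to $f_1$
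in $C^2$ on the support of $\chi$. Take $f=\chi f_1+(1-\chi)f^\delta+\kappa|z|^p$.
\end{proof}

\begin{definition}\label{defmon}
Let $Z,\Sigma:\bR^n\setminus\{0\}\to\bR^\cN$ be smooth and homogeneous of degree
$-\alpha<0$, and put $d(x,\tilde x)=\ip{[Z]}{[\Sigma]}$. Let $\cC$ be a cone,
closed in $\bR^n\setminus\{0\}$. The pair $(Z,\Sigma)$ is \emph{strictly monotone
on $\cC$} if $\ip Z\Sigma>0$ everywhere and, for each $x\in\cC$,
\[
 d(x,\tilde x)>0\ \text{ for all }\tilde x\in\bR^n\setminus\{0,x\},\qquad
 \ip{\partial_eZ(x)}{\partial_e\Sigma(x)}>0\ \text{ for all }e\ne0 .
\]
\end{definition}

This property is stable under $C^1$-small homogeneous perturbations. Indeed, let
$|x|=1$. The last condition controls $\tilde x$ near $x$, the condition
$\ip Z\Sigma>0$ controls $\tilde x$ near $0$ and $\infty$, and the remaining pairs
form a compact set. Only the first case uses derivatives.

\begin{Lem}\label{ext}
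Let $(Z,\Sigma)$ be strictly monotone on $\cC$, and let $\Sigma=BZ$ outside $\cC$
for a linear map $B>0$. Then $\Sigma=A(Z)$ for a smooth $1$-homogeneous $A$
satisfying \eqref{A1} with $p\equiv2$.
\end{Lem}

\begin{proof}
Since $Z\ne0$, the map $Z$ is proper into $\bR^\cN\setminus\{0\}$, and its image
together with $0$ is a closed cone $\cM$. We claim that each
$z_0\in\cM\setminus\{0\}$ has a conic neighbourhood carrying a smooth
$1$-homogeneous field with positive derivative, which equals $\Sigma(x)$ at each
point $Z(x)$ of that neighbourhood. If $z_0\notin Z(\cC)$, take $B$. If $z_0=Z(x)$
with $x\in\cC$, then $x$ is the only preimage of $z_0$ and $DZ(x)$ is injective. So
$\cM$ is a submanifold near $z_0$. With $\pi$ the nearest point projection onto it,
take $\Sigma(Z^{-1}(\pi z))+T(z-\pi z)$. Its derivative at $z_0$ is positive on
tangent vectors, hence on all vectors if $T$ is large.

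A $0$-homogeneous partition of unity now gives a smooth $1$-homogeneous $A_0$ with
$A_0(Z)=\Sigma$. The local fields agree on $\cM$, so the derivatives of the
partition cancel there, and $DA_0>0$ on $\cM\setminus\{0\}$. Moreover
$\ip{A_0(z)-A_0(z')}{z-z'}>0$ for distinct $z,z'\in\cM$. Normalizing
$\max(|z|,|z'|)=1$ and using compactness, we get
$\ip{A_0(z)-A_0(z')}{z-z'}\ge c|z-z'|^2$ on a closed cone $\cM'$ containing
$\cM\setminus\{0\}$ in its interior.

We extend by Minty's device \cite{Mi}. For small $\kappa$ the map $z-\kappa A_0(z)$
has Lipschitz constant $k<1$ on $\cM'$. By Kirszbraun's theorem it has a
$k$-Lipschitz extension $\Psi$ to $\bR^\cN$. A subsequential limit of
$\frac1T\int_0^Te^{-s}\Psi(e^sz)\,ds$ as $T\to\infty$ is again such an extension,
and is $1$-homogeneous. Call it $\Psi_1$, and apply Lemma \ref{smooth}(a) to
$(z-\Psi_1(z))/\kappa$.
\end{proof}

\section{Proof of the main theorems}

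\subsection{Proof of Theorem \ref{T1}}
Here constants depend on $n,N,m,\gamma_1,\gamma_2,\nu,L,q$. Put
$H=1+|D^mu|^{p(x)}$, $\Phi=1+|F|^{p(x)}$ and $B_0=B_R$. Let $\eta\in(0,1)$ be fixed
later. Take $R_0\le1/(8nK)$ so small that $\omega(8n\varrho)\log(1/\varrho)\le\eta$
for $\varrho\le R_0$. Let $B$, of radius $\varrho$, be as in Lemma \ref{shen}, and
let $S=3B$.

\subsubsection{Higher integrability}
Since $K^{\omega(8nR_0)}\le e$, \cite[Lemma 8.1]{H} and a covering give constants
$\sigma\in(0,q-1)$ and $c$, independent of $K$ and $\eta$, such that
\[
 \Bigl(\fint_SH^{1+\sigma}\Bigr)^{\frac1{1+\sigma}}\le c\Lambda,\qquad
 \Lambda:=\fint_{4B}H+\Bigl(\fint_{4B}\Phi^{1+\sigma}\Bigr)^{\frac1{1+\sigma}}.
\]
Let $p_2=p(x_M)=\max_{\bar S}p$ and $\omega_B=\omega(6\varrho)$. Decreasing $R_0$,
we have $\omega_B\le\sigma/2$. Since $1\le\Lambda\le c\varrho^{-n-1}$, we have
$\Lambda^{\omega_B}\le c$. Also $(1+|D^mu|)^{p_2}\le cH^{1+\omega_B}$ and
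$\log(e+H)\le\log(e+H/\Lambda)+\log\Lambda$. Hence
\begin{equation}\label{log}
 \fint_S(1+|D^mu|)^{p_2}\log^k(e+|D^mu|)\,dx\le c\Lambda\log^k\tfrac1\varrho,
 \qquad 0\le k\le\gamma_1' .
\end{equation}

\subsubsection{Comparison estimate}
Let $w\in u+W_0^{m,p_2}(S;\bR^N)$ solve $\dv^mA(x_M,D^mw)=0$. Testing with $u-w$
and using \eqref{log} with $k=0$ gives $\fint_S|D^mw|^{p_2}\le c\Lambda$. Put
\[
 G=A(x_M,D^mu)-A(x,D^mu)+|F|^{p(x)-2}F .
\]
By \eqref{A2}, \eqref{log} and $p_2'\le p(x)'$, we have
$\fint_S|G|^{p_2'}\le c\eta^{p_2'}\Lambda+c\fint_S\Phi$. Test both systems with
$u-w$. With $V_\mu$ formed with the exponent $p_2$, \eqref{V} and Young's
inequality give
\[
 \fint_S|V_\mu(D^mu)-V_\mu(D^mw)|^2\le c\fint_S|G||D^mu-D^mw|
 \le c\eta\Lambda+c(\eta)\fint_S\Phi .
\]

\subsubsection{Conclusion}
We have $H\le H_1+H_2$ with $H_1=c(1+|D^mw|^{p_2})$ and
$H_2=c|V_\mu(D^mu)-V_\mu(D^mw)|^2$. Lemma \ref{frozen} gives
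$(\fint_{2B}H_1^{\bar q})^{1/\bar q}\le C_1\Lambda$, with $C_1$ independent of
$\eta$. Fix $\eta$ with $c\eta\le\eta_0$. Then Lemma \ref{shen} applies with
$g=C(\eta)\,M(\Phi^{1+\sigma}\mathbf 1_{4B_0})^{1/(1+\sigma)}$, where $M$ is the
uncentred maximal operator. Since $1+\sigma<q$, we have
$\|g\|_{L^q}\le c\|\Phi\|_{L^q(4B_0)}$, and \eqref{est} follows. \qed

\subsection{Proof of Theorem \ref{T2}}
Put $a=\frac{n-2}2-\alpha\in(0,\frac12)$ and $b=a/2$. Note that $\alpha>0$ and
$\alpha\notin\mathbb Z$. Write $x=(y,t)\in\bR^{n-1}\times\bR$, $r=|y|$ and
$\theta=y/r$. Let
\[
 \Box=\partial_t^2-\Delta_y,\qquad \sW=\operatorname{diag}(-1,\dots,-1,1),\qquad
 \rho=\log(|t|/r).
\]
Let $\Gamma=\{\rho=0\}$ be the light cone, $\cC_s=\{|\rho|\le s\}$ and
$\cC_s^+=\cC_s\cap\{t>0\}$. Our matrix fields are odd in $x$ and equivariant under
$O(n-1)$. Their entries are always evaluated on the half plane
$\Pi=\{y=re_1,\ r>0\}$. With $s=t/r$ we have
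\begin{equation}\label{ode}
 \Box\bigl(r^\gamma v(s)\bigr)=r^{\gamma-2}
 \bigl((1-s^2)v''+(2\gamma+n-4)sv'-\gamma(\gamma+n-3)v\bigr).
\end{equation}
The point $s=1$ is regular singular, with exponents $0$ and $\gamma+\frac{n-2}2$.

\subsubsection{A solution of the wave equation}
Let $G$ be the homogeneous distribution of degree $m-\alpha$ on $\bR$ with
$G^{(m)}(s)=\sgn(s)|s|^{-\alpha}$ for $s\ne0$. Define the distributions
\[
 U(x)=\int_{S^{n-2}}G(t+y\cdot\xi)\,d\xi,\qquad u=\partial_t^{m-2}U,\qquad Z=D^2u .
\]
Then $\Box U=0$, so $\ip\sW Z=0$. The field $Z$ is odd and of degree $-\alpha$.
The function $U$ is real analytic off $\Gamma$: for $|t|>r$ by the integral, and
for $|t|<r$ by \eqref{ode}. Near $s=1$ its profile has the form
\[
 v_1(s)+\bigl(c_+(s-1)_+^{m+a}+c_-(s-1)_-^{m+a}\bigr)v_2(s)
\]
with analytic $v_1,v_2$. This follows from Frobenius' method, since a jump or a
term $\delta^{(k)}$ at $s=1$ would produce in \eqref{ode} a nonzero multiple of
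$\delta$ or $\delta^{(k+1)}$. Consequently $Z$ is continuous away from $0$. On
$\Pi$, for $t>0$ and small $\rho$,
\begin{equation}\label{sing}
 Z=r^{-\alpha}\bigl(Z_1(\rho)+h(\rho)(\sn+\rho Z_2(\rho))\bigr),\qquad
 \sn=(e_n-e_1)\otimes(e_n-e_1).
\end{equation}
Here $Z_1,Z_2$ are analytic, and $h$ is a linear combination of $\rho_+^a$ and
$\rho_-^a$.

For a matrix $z$ put $z_{(1)}=z_{1n}$ and $z_{(2)}=z_{11}-z_{22}$. For $t>r$ we have
$Z_{nn}=\int(t+r\xi_1)^{-\alpha}d\xi\ge ct^{-\alpha}$ and
\[
 Z_{22}=\frac{u_r}r=\int(t+r\xi_1)^{-\alpha}\xi_2^2\,d\xi
 =\sum_{k\ge0}c_kr^{2k}t^{-\alpha-2k},\qquad c_k>0 .
\]
Also $Z_{(1)}=r\partial_tZ_{22}$ and $Z_{(2)}=r\partial_rZ_{22}$. All terms of each
series have the same sign, so by continuity
\begin{equation}\label{signs}
 Z_{nn}>0,\quad Z_{22}>0,\quad Z_{(1)}<0,\quad Z_{(2)}>0\qquad\text{on }\cC_{2\rho_1}^+
\end{equation}
for some $\rho_1>0$. Euler's identity for $u_r$ reads
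\begin{equation}\label{euler}
 Z_{11}+\tfrac trZ_{1n}=(1-\alpha)Z_{22}.
\end{equation}

\emph{The field $Z$ never vanishes.} For $|t|\ge r$ we have $Z_{nn}\ne0$. A zero
with $|t|<r$ would be a zero of $Du$ and $u$, by Euler's identity. Then \eqref{ode}
would force $u=0$ on $\{|t|<r\}$, contradicting \eqref{signs}.

\emph{If $x\in\cC_{2\rho_1}^+$ and $Z(\tilde x)=Z(x)$, then $\tilde x=x$.} We may
take $x\in\Pi$. The vector $D_yu_t=u_{rt}\theta$ is nonzero at $x$ and vanishes on
the axis, so one of the points $\pm\tilde x$ lies in $\Pi$. There $Z$ has the value
$\pm Z(x)$. By \eqref{euler} this point is $\lambda x$ with $\lambda>0$, and
$\lambda^{-\alpha}=\pm1$ gives the claim.

Put $\cC=\cC_{\rho_1}$. By these two facts and compactness,
\begin{equation}\label{far}
 |[Z]|\ge c(|Z|+|\tilde Z|)\qquad\text{for }x\in\cC_{\rho_1}^+,\ \tilde x\notin\cC_{2\rho_1}^+ .
\end{equation}

On $\Pi$, the field $Z$ takes values in the three-dimensional space $E$ of
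symmetric matrices which are orthogonal to $\sW$ and invariant under the stabilizer
of $e_1$ in $O(n-1)$. By \eqref{sing}, its component orthogonal to $\sn\in E$ is
$C^1$. The functionals $z_{22}$ and $z_{11}+z_{1n}-(1-\alpha)z_{22}$ annihilate
$\sn$. On $Z$ the first is positive, and the second equals $(1-e^\rho)Z_{1n}$, which
has a simple zero at $\rho=0$. So $E$ has an orthonormal basis
$\se_0,\se_1,\se_2=\sn/2$ in which
\[
 Z=\sum_{i=0}^2z_i\se_i,\quad z_i=r^{-\alpha}\zeta_i(\rho),\quad
 \zeta_0,\zeta_1\in C^1,\quad \zeta_0(0)>0,\quad\zeta_1(0)=0,\quad\zeta_1'(0)>0 .
\]
Put $X=\zeta_1/\zeta_0$, $Y=\zeta_2/\zeta_0$ and $Y_0=Y(0)$. We take $\rho_1$ so small
that $\zeta_0>0$ and $X'>0$ for $|\rho|\le2\rho_1$. We may also assume that on each of
the intervals $0<\pm\rho\le2\rho_1$ the function $Y-Y_0$ vanishes either nowhere or
identically, because $\zeta_2-Y_0\zeta_0$ is there a convergent series in the powers
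$|\rho|^k$ and $|\rho|^{k+a}$.

\subsubsection{A monotone stress}
We modify the stress $Z$ near $\Gamma$, to remove its singularity in the direction
$\sn$ and to gain monotonicity across $\Gamma$. Let $\kappa>0$ be small. Choose a
smooth $\psi_0:\bR\to\bR$ with $0\le\psi_0'\le1+\kappa$, equal to $Y_0$ near $Y_0$ and
to the identity outside $(Y_0-\kappa,Y_0+\kappa)$. Let
$\chi_0\in C_c^\infty(-\rho_1/2,\rho_1/2)$ be a fixed cut-off equal to $1$ near $0$. Put
\[
 \psi=\psi_0(Y),\qquad \phi=\kappa\sgn(\rho)|\rho|^b\chi_0(\rho),
\]
and define on $\Pi\cap\cC_{2\rho_1}^+$
\begin{equation}\label{S0}
 \Sigma_0=z_0(1+\psi^2-Y\psi)\,\se_0+z_1\se_1+z_0\psi\,\se_2+\phi\,(z_0\se_1-z_1\se_0).
\end{equation}
For small $\kappa$ this equals $Z$ when $|\rho|\ge\rho_1/2$. Extend it by symmetry, and
by $Z$ outside $\cC_{2\rho_1}$. Then $\Sigma_0$ is continuous, $C^\infty$ off $\Gamma$,
and $|\Sigma_0-Z|\le C\kappa|Z|$.

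Let $d=\ip{[Z]}{[\Sigma_0]}$. For $x,\tilde x\in\Pi\cap\cC_{2\rho_1}^+$, expanding gives
\[
 d=[z_0]^2+[z_1]^2+[z_0\psi]^2+z_0\tilde z_0\bigl([\psi]([Y]-[\psi])+[X][\phi]\bigr).
\]
Here $[\psi]([Y]-[\psi])\ge-\kappa[\psi]^2$, and $[X][\phi]\ge-C\kappa[X]^2$ because
$\phi'\ge-C\kappa$. Any bounded $g$ satisfies
$z_0\tilde z_0[g]^2\le C([z_0]^2+[z_0g]^2)$. Hence $d\ge\frac12([z_0]^2+[z_1]^2)$ for
small $\kappa$.

For general points write $x_\Pi=(re_1,t)$ and $\mathsf c=\theta\cdot\tilde\theta$. Every
equivariant pair $(Z,\Sigma)$ satisfies
\begin{equation}\label{ang}
\begin{aligned}
 d(x,\tilde x)=d(x_\Pi,\tilde x_\Pi)
 &+2(1-\mathsf c)\bigl(Z_{(1)}\tilde\Sigma_{(1)}+\tilde Z_{(1)}\Sigma_{(1)}\bigr)\\
 &+(1-\mathsf c^2)\bigl(Z_{(2)}\tilde\Sigma_{(2)}+\tilde Z_{(2)}\Sigma_{(2)}\bigr),
\end{aligned}
\end{equation}
since the part of $Z$ that depends on $\theta$ is
$Z_{(1)}(\theta\otimes e_n+e_n\otimes\theta)+Z_{(2)}\theta\otimes\theta$. For
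$(Z,\Sigma_0)$ and small $\kappa$, \eqref{signs} therefore gives
\[
 d\ge\tfrac12([z_0]^2+[z_1]^2)+c(r\tilde r)^{-\alpha}|[\theta]|^2
 \qquad\text{for }x,\tilde x\in\cC_{2\rho_1}^+ .
\]
The map $x\mapsto(z_0,z_1,\theta)$ is an injective $C^1$ immersion on
$\cC_{2\rho_1}^+$. For the pairs in \eqref{far} we have $d\ge\frac12|[Z]|^2$ if $\kappa$
is small. We now fix $\kappa$. We have shown:
\begin{itemize}
\item[$(*)$] $(Z,\Sigma_0)$ satisfies the inequalities of Definition \ref{defmon} on
$\cC$, the one involving derivatives being asserted only off $\Gamma$.
\end{itemize}

\subsubsection{Solving the equation}
Near $\rho=0$ we have $\psi=Y_0$, and \eqref{S0} becomes
\begin{equation}\label{near}
 \Sigma_0=JZ+r^{-\alpha}(s_0\se_0+s_1\se_1),\qquad Jz=Y_0(z_0\se_2-z_2\se_0),
\end{equation}
with $s_0=(1+Y_0^2)\zeta_0-\phi\zeta_1$ and $s_1=\zeta_1+\phi\zeta_0$. The map $J$ is
antisymmetric on $E$. By \eqref{sing}, $\Sigma_0$ is an analytic field plus terms
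$\rho_\pm^\gamma Q(x)$ with $\gamma\in\{b,a,a+b\}$, where $Q$ is analytic and
$\ip Q{D\rho\otimes D\rho}=0$ on $\Gamma$. Since
$\rho(\rho_+^\gamma)''=\gamma(\gamma-1)\rho_+^{\gamma-1}$ in $\mathcal D'(\bR)$, the
distribution $\dv^2\Sigma_0$ is a function of size $O(|\rho|^{b-1})$.

We solve $\Box\tau=-\dv^2\Sigma_0$ with $\tau$ odd, radial in $y$ and of degree
$-\alpha$. Outside $\cC_{\rho_1/2}$ the right side is $-\Delta^2u=-4u_{tttt}$, and we
take
\begin{equation}\label{tau}
 \tau=-2(tu_{ttt}+ku_{tt}),\qquad k=0\ \text{ for }|t|<r,\qquad k=k_0\ \text{ for }|t|>r .
\end{equation}
Continue $\tau$ towards $\Gamma$ from both sides, using \eqref{ode} with
$\gamma=-\alpha$. The exponents are $0$ and $a$, and the Wronskian is comparable to
$|\rho|^{a-1}$. As $0<b<a$, variation of constants shows that the profile of $\tau$ has
derivative $O(|\rho|^{b-1})$. So it has one-sided limits at $\rho=0$. Changing $k_0$
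adds a multiple of $u_{tt}$ on $\{t>r\}$, and $u_{tt}\ne0$ on $\Gamma$ by
\eqref{signs}. We choose $k_0$ so that $\tau$ is continuous. Since also
$\rho\,\partial_\rho\tau\to0$ on $\Gamma$, the equation holds across $\Gamma$ in the
sense of distributions. Thus
\[
 \Sigma:=\Sigma_0+\tau\sW\quad\text{satisfies}\quad \dv^2\Sigma=0
 \quad\text{in }\mathcal D'(\bR^n\setminus\{0\}).
\]
Because $Z\perp\sW$, the pair $(Z,\Sigma)$ still satisfies $(*)$.

\subsubsection{Smoothing across the light cone}
Let $T_s=\operatorname{diag}(1,\dots,1,e^s)$, and let $j_\eps$ be a standard even
mollifier supported in $(-\eps,\eps)$. Define
\[
 U^\eps=\int e^{-(m-2)s}U(T_sx)j_\eps(s)\,ds,\qquad
 \Sigma^\eps=\int T_s^{-1}\Sigma(T_sx)T_s^{-1}j_\eps(s)\,ds .
\]
These are homogeneous, and smooth since $T_s$ translates $\rho$. We have
$\dv^2\Sigma^\eps=0$ and
$Z^\eps:=D^2\partial_t^{m-2}U^\eps=\int T_sZ(T_sx)T_s\,j_\eps(s)\,ds$. As $\eps\to0$,
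$(Z^\eps,\Sigma^\eps)\to(Z,\Sigma)$ uniformly, and in $C^\infty_{loc}$ off $\Gamma$. We
claim that, for all small $\eps$ and all $x,\tilde x$ in a fixed neighbourhood of
$(e_1,1)$,
\begin{equation}\label{layer}
 d^\eps:=\ip{[Z^\eps]}{[\Sigma^\eps]}\ge c|x-\tilde x|^2 .
\end{equation}
Since $\sW_{(1)}=\sW_{(2)}=0$, the last two terms of \eqref{ang} contribute at least
$c|[\theta]|^2$. So it suffices to treat $x,\tilde x\in\Pi$.

Put $\lambda=r^{-\alpha}$. Let $\lambda,\tilde\lambda\in[\frac12,2]$,
$|\tilde\rho|\le|\rho|\le\delta$ and $\eps\le\delta$, where $\delta$ is small. Constants
are now independent of $\eps$ and $\delta$. Set
\[
 I=\Bigl|\int_{\tilde\rho}^\rho(|s|+\eps)^{b-1}ds\Bigr| .
\]
Then $I\le C(|\tilde\rho|+\eps)^{b-1}|[\rho]|$. This is clear if $\rho\tilde\rho\ge0$,
and otherwise $I\le\frac2b|\rho|(|\rho|+\eps)^{b-1}$ and $|\rho|\le|[\rho]|$. Also
$I\ge(2\delta)^{b-1}|[\rho]|$. Hence
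\begin{equation}\label{I}
 (|\tilde\rho|+\eps)I\le C\delta^b|[\rho]|,\qquad |[\rho]|\le C\delta^{1-b}I .
\end{equation}
The profiles of $Z$ and $\Sigma$ are continuous with derivatives $O(|\rho|^{b-1})$, and
$j_\eps*|\rho|^{b-1}\approx(|\rho|+\eps)^{b-1}$. Replacing the matrix factors
$T_s^{\pm1}$ by the identity therefore changes $[Z^\eps]$ and $[\Sigma^\eps]$ by
$O(\eps(|[\lambda]|+I))$, while these differences are themselves $O(|[\lambda]|+I)$.
After the replacement, the terms $\tau\sW$ and $JZ$ make no contribution. Writing
$g^\eps=j_\eps*g$ for scalar profiles, we get from \eqref{near}
\[
 d^\eps\ge[\lambda\zeta_0^\eps][\lambda s_0^\eps]+[\lambda\zeta_1^\eps][\lambda s_1^\eps]
 -C\eps([\lambda]^2+I^2).
\]
We use $[\lambda g]=\lambda[g]+\tilde g[\lambda]$. The functions $\zeta_0,s_0$ are
Lipschitz and positive near $0$, so the first product is at least
$c[\lambda]^2-C[\rho]^2$. Next, $\zeta_1(0)=s_1(0)=0$, $\zeta_1'\approx1$ and
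$s_1'\approx|\rho|^{b-1}$. So the second product is at least
\[
 cI|[\rho]|-C(|\tilde\rho|+\eps)I|[\lambda]|-C\delta^b|[\lambda]|\bigl(|[\rho]|+|[\lambda]|\bigr).
\]
By \eqref{I}, each negative term is at most $C\delta^b([\lambda]^2+I|[\rho]|)$ in
absolute value. For small $\delta$ we obtain
$d^\eps\ge c([\lambda]^2+I|[\rho]|)\ge c([\lambda]^2+[\rho]^2)$, which is \eqref{layer}.

\subsubsection{A linear equation away from the light cone}
Outside $\cC_{\rho_1/2}$ the function $U$ is analytic. For small $\eps$, and with $k$
as in \eqref{tau}, define there
\[
 \hat U^\eps=\operatorname{Re}\bigl(e^{i(k+1-m)\eps}U(y,e^{i\eps}t)\bigr),\qquad
 \hat u^\eps=\partial_t^{m-2}\hat U^\eps .
\]
Let $B_\eps z=z+\cot^2\eps\,\ip\sW z\sW$. On $U(y,e^{i\eps}t)$ the operators $\Delta$
and $\Box$ act as $2e^{i\eps}\cos\eps\,\Delta_y$ and $2ie^{i\eps}\sin\eps\,\Delta_y$.
Hence
\[
 \mathcal L_\eps\hat U^\eps=0,\qquad
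 \mathcal L_\eps:=\dv^2B_\eps D^2=\Delta^2+\cot^2\eps\,\Box^2 .
\]
Moreover, in every $C^l$ norm,
\[
 \Box\hat u^\eps=-2\sin\eps\,\operatorname{Im}\bigl(e^{ik\eps}u_{tt}(y,e^{i\eps}t)\bigr)
 =\eps^2\tau+O(\eps^3).
\]
So $\hat U^\eps\to U$ and $B_\eps D^2\hat u^\eps\to Z+\tau\sW=\Sigma$ in $C^\infty$
outside $\cC_{\rho_1/2}$.

Let $\chi=\chi(\rho)$ be a cut-off equal to $1$ near $\cC_{\rho_1/2}$ and supported in
the interior of $\cC$. With $\cR$ from Lemma \ref{divlem} for $2$-tensors, put
\[
 \bar U=\chi U^\eps+(1-\chi)\hat U^\eps,\quad \bar Z=D^2\partial_t^{m-2}\bar U,\quad
 \bar\Sigma=\cR\bigl(\chi\Sigma^\eps+(1-\chi)B_\eps D^2\hat u^\eps\bigr).
\]
The correction made by $\cR$ is supported in the support of $D\chi$ and tends to $0$ in
$C^\infty$. Thus $\dv^2\bar\Sigma=0$, and $\bar\Sigma=B_\eps\bar Z$ outside $\cC$. Also
$(\bar Z,\bar\Sigma)\to(Z,\Sigma)$ uniformly, and in $C^\infty_{loc}$ off $\Gamma$.

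For small $\eps$ the pair $(\bar Z,\bar\Sigma)$ is strictly monotone on $\cC$. For
nearby points close to $\Gamma$ this follows from \eqref{layer} and symmetry. For
nearby points away from $\Gamma$ it follows from $(*)$ and $C^1$ convergence. All other
cases follow from $(*)$ and uniform convergence. We fix such an $\eps$.

\subsubsection{Conclusion}
For a symmetric $m$-tensor $z$ let $\pi z$ be the matrix
$z(e_n,\dots,e_n,\cdot,\cdot)$, so that $\pi D^m\bar U=\bar Z$. Define $B^{(m)}>0$ by
\[
 \ip{B^{(m)}z}{z'}=\sum_{i_1,\dots,i_{m-2}}
 \ip{B_\eps\,z(e_{i_1},\dots,e_{i_{m-2}},\cdot,\cdot)}{z'(e_{i_1},\dots,e_{i_{m-2}},\cdot,\cdot)}.
\]
Then $\dv^mB^{(m)}D^m\bar U=\Delta^{m-2}\mathcal L_\eps\bar U$ vanishes outside $\cC$.
The pair $(D^m\bar U,\pi^*\bar\Sigma)$ is strictly monotone on $\cC$. By stability, so
is $(D^m\bar U,\Sigma^*)$, where
\[
 \Sigma^*=\pi^*\bar\Sigma+\kappa'\,\cR(B^{(m)}D^m\bar U)
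\]
and $\kappa'>0$ is small. By Lemma \ref{divlem}, $\dv^m\Sigma^*=0$ in
$\mathcal D'(\bR^n)$. Outside $\cC$ we have
$\Sigma^*=(\pi^*B_\eps\pi+\kappa'B^{(m)})D^m\bar U$. If $N>1$, add zero components to
$\bar U$ and $\Sigma^*$, and extend this linear map by the identity.

Lemma \ref{ext} yields $A$ with $A(D^m\bar U)=\Sigma^*$. The field $D^m\bar U$ is
homogeneous and never vanishes, so $|D^m\bar U|\approx|x|^{-\alpha}$. As $2\alpha<n$,
the function $\bar U$ is a weak solution in $W^{m,2}(B_1;\bR^N)$. Finally
$|D^m\bar U|^2\notin L^q_{loc}$ when $2\alpha q\ge n$, which can be arranged for every
$q>\frac n{n-2}$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $j=0$ for even $m\ge4$, $j=1$ for odd $m$, and $j=2$ for $m=2$. Then $\ell=m+j\ge4$
is even, and the space $\odot^j$ of symmetric $j$-tensors has dimension $N_0$. Let
$\alpha,\beta>0$ be non-integers with
\[
 s:=n-2-\alpha-\beta>0 .
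\]
From now on $\theta=x/|x|\in S^{n-1}$.

\subsubsection{Radial powers}
Identify $\odot^\ell$ with the forms of degree $\ell$ in $\xi\in\bR^n$. It is the
orthogonal sum of the spaces $|\xi|^{\ell-2k}\mathcal H_{2k}$, where $\mathcal H_{2k}$
consists of the harmonic forms of degree $2k$. For $\gamma\in(0,n)$ let $\cB_\gamma$ act
on the $k$-th summand as multiplication by
\[
 b_k(\gamma)=(-1)^k\prod_{i=0}^{k-1}\frac{\gamma+2i}{n-\gamma+2i}.
\]
Note that $\cB_{n-\gamma}=\cB_\gamma^{-1}$. For $\gamma\notin\mathbb Z$ let $U_\gamma$ be
the multiple of $|x|^{\ell-\gamma}$ with $\Delta^{\ell/2}U_\gamma=|x|^{-\gamma}$. Then
\begin{equation}\label{rad}
 D^\ell U_\gamma=|x|^{-\gamma}\cB_\gamma\theta^{\otimes\ell}.
\end{equation}
To see this, pair both sides with $|\xi|^{\ell-2k}Y$, $Y\in\mathcal H_{2k}$, and use
\begin{align*}
 Y(D)|x|^{2k-\gamma}&=\prod_{i=0}^{2k-1}(2k-\gamma-2i)\;|x|^{-\gamma}Y(\theta),\\
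 \Delta^k|x|^{2k-\gamma}&=\prod_{i=1}^k(2i-\gamma)(n+2i-2-\gamma)\;|x|^{-\gamma}.
\end{align*}
Put $\zeta(\theta)=\cB_\alpha\theta^{\otimes\ell}$ and
$\varsigma(\theta)=\cB_\alpha^{-1}Q_\theta$, where
$Q_\theta(\xi)=-|\xi|^{\ell-4}(|\xi|^2-(\xi\cdot\theta)^2)^2$. Then
\begin{equation}\label{kernel}
 \ip{\varsigma(\theta)}{\zeta(\theta')}=-\bigl(1-(\theta\cdot\theta')^2\bigr)^2 .
\end{equation}

\subsubsection{The stress}
We choose $\kappa$ so that $\Sigma_0=|x|^{-\beta}(\varsigma+\kappa\zeta)$ satisfies
$\dv^\ell\Sigma_0=0$. The function
$U_{n-\beta}\dv^\ell\Sigma_0-\ip{\Sigma_0}{D^\ell U_{n-\beta}}$ is the divergence of an
$O(n)$-equivariant vector field of degree $1-n$. Such a field is a multiple of
$x/|x|^n$, so the function vanishes away from $0$. By \eqref{rad}, the condition on
$\kappa$ is therefore
\begin{equation}\label{kappa}
 \kappa\,\ip{\cB_\alpha\cB_\beta^{-1}\theta^{\otimes\ell}}{\theta^{\otimes\ell}}
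 =-\bigl((\cB_\alpha\cB_\beta)^{-1}Q_\theta\bigr)(\theta).
\end{equation}
The coefficient of $\kappa$ is positive, since $\cB_\alpha\cB_\beta^{-1}>0$.

Let $P_l$ be the zonal harmonics with $P_l(1)=1$, so that $P_l'(1)=\frac{l(l+n-2)}{n-1}$.
As $(1-t^2)^2$ has a double zero at $t=1$ and positive mean,
\[
 (1-t^2)^2=c_n\bigl((n+4)-2(n+2)P_2(t)+nP_4(t)\bigr),\qquad c_n>0 .
\]
The numbers $w_k=1/(b_k(\alpha)b_k(\beta))$ are
\[
 w_0=1,\qquad w_1=1+\frac{n(s+2)}{\alpha\beta},\qquad
 w_2=w_1\Bigl(1+\frac{(n+4)(s+2)}{(\alpha+2)(\beta+2)}\Bigr).
\]
So the right side of \eqref{kappa} equals
\[
 c_n\bigl((n+4)-2(n+2)w_1+nw_2\bigr)
 =c_n\,\frac{n(n+2)(n+4)\,(s+2)\,s}{\alpha\beta(\alpha+2)(\beta+2)}.
\]
Hence $\kappa>0$. If $\alpha=\beta$ and $s\le\frac12$, then $\kappa\approx s$ with
constants depending only on $n,m$.

Let $u=D^jU_\alpha$, with values in $\odot^j\subset\bR^N$. Then
$D^mu=|x|^{-\alpha}\zeta(\theta)\in\odot^\ell\subset\bR^\cN$. We claim that there is a
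constant $\sG\in\bR^\cN$, orthogonal to $\odot^\ell$, such that
\begin{equation}\label{stress}
 \Sigma=|x|^{-\beta}(\varsigma+\kappa\zeta+\sG)\quad\text{satisfies}\quad\dv^m\Sigma=0 .
\end{equation}
For $j=0$ take $\sG=0$. For $j=1$ the field $\dv^m\Sigma_0$ is a divergence free
multiple of $x|x|^{-\beta-m-1}$. It vanishes since $\beta\notin\mathbb Z$, and again
$\sG=0$. For $j=2$ we have $\dv^2\Sigma_0=|x|^{-\beta-2}(c_1\mathrm{Id}+c_2\theta\otimes\theta)$.
Take
\[
 \sG_{ab,ik}=\frac{c_2}{\beta(\beta+2)}
 \Bigl(\delta_{ab}\delta_{ik}-\tfrac12(\delta_{ai}\delta_{bk}+\delta_{ak}\delta_{bi})\Bigr).
\]
This adds $\frac{c_2}{\beta(\beta+2)}(\mathrm{Id}\,\Delta-D^2)|x|^{-\beta}$ and cancels
the term $\theta\otimes\theta$. What remains is a multiple of
$|x|^{-\beta-2}\mathrm{Id}$ with zero double divergence, and so is zero. In each case
$|\sG|\le C(n,m)$ if $\alpha=\beta$ and $s\le\frac12$. By Lemma \ref{divlem},
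\eqref{stress} holds in $\mathcal D'(\bR^n)$. Let $\cM$ be the closed cone over
$\zeta(S^{n-1})$.

\subsubsection{Proof of (i)}
Let $0<s\le\frac12$ and $\alpha=\beta=\frac{n-2-s}2$. On matrices define
$\Psi(X)=(|X|,X\otimes X/|X|)$ and $\Psi(0)=0$. This map is $\sqrt2$-Lipschitz, because
$|\Psi(X)|^2=2|X|^2$ and $\ip{\Psi(X)}{\Psi(X')}\ge2\ip X{X'}$. Therefore
$A_0(X,Y)=(2X,\,Y-2\Psi(X))$ is Lipschitz and monotone.

Let $\Theta$ be the linear map which projects $\bR^\cN$ orthogonally onto $\odot^\ell$,
applies $\cB_\alpha^{-1}$, and takes traces so that
\[
 \Theta\zeta(\theta)=\bigl(\theta^{\otimes2},(1,\theta^{\otimes4})\bigr)
 =\bigl(\theta^{\otimes2},\Psi(\theta^{\otimes2})\bigr).
\]
Then $\ip{A_0(\Theta\zeta(\theta))}{\Theta\zeta(\theta')}=2(\theta\cdot\theta')^2-1-(\theta\cdot\theta')^4$.
The tensors $\zeta(\theta')$ span $\odot^\ell$, so \eqref{kernel} gives
$\Theta^*A_0(\Theta\zeta)=\varsigma$. Let $\mathsf l=\cB_\alpha^{-1}|\xi|^\ell$, so that
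$\ip{\mathsf l}\zeta=1$, and put
\[
 A_1(z)=\Theta^*A_0(\Theta z)+\kappa z+\ip{\mathsf l}z\sG-\ip\sG z\mathsf l .
\]
Then $A_1(D^mu)=\Sigma$. The field $A_1$ is $1$-homogeneous, $C^\infty$ near
$\cM\setminus\{0\}$, $C(n,m)$-Lipschitz, and strongly monotone with constant $\kappa$.
By Lemma \ref{smooth}(a) we get $A$ with $A(D^mu)=\Sigma$ satisfying \eqref{A1} with
constants $c_*s$ and $C_*$, where $c_*,C_*$ depend only on $n,m$.

Given $\nu,L$ with $L/\nu\ge2C_*/c_*$, take $s=C_*\nu/(c_*L)$ and multiply $A$ by
$L/C_*$. We have $|D^mu|^2\notin L^q_{loc}$ for $q\ge\frac n{n-2-s}$, and
$\frac n{n-2-s}\le\frac n{n-2}+6s$. This proves (i) with $C_0=6C_*/c_*$.

\subsubsection{Proof of (ii)}
Choose $\alpha$ with $n/q\le\alpha p<n-2$ such that neither $\alpha$ nor
$\beta=(p-1)\alpha$ is an integer. Put
\[
 v(\theta)=\varsigma(\theta)+\sG+\tfrac\kappa2\zeta(\theta),\qquad
 H(z)=\max_\theta\,\ip{v(\theta)}z_+ .
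\]
The function $H$ is convex and $1$-homogeneous. The length $|\zeta|$ is constant. With
$h_0=\frac\kappa2|\zeta|^2$, \eqref{kernel} gives
\[
 \ip{v(\theta')}{\zeta(\theta)}=h_0-\tfrac\kappa4|\zeta(\theta)-\zeta(\theta')|^2
 -\bigl(1-(\theta\cdot\theta')^2\bigr)^2 .
\]
The maps $v$ and $\zeta$ are even, and $\zeta$ embeds the projective space. So this
function of $\pm\theta'$ has a unique, nondegenerate maximum at $\pm\theta$. By the
implicit function theorem $H$ is $C^\infty$ near $\cM\setminus\{0\}$, with
$H(\zeta)=h_0$ and $DH(\zeta)=v$.

Lemma \ref{smooth}(b) provides a smooth $p$-homogeneous $f$ with $D^2f>0$ which equals
\[
 \tfrac1p\bigl(h_0^{1-p}H(z)^p+\tfrac\kappa2|\zeta|^{2-p}|z|^p\bigr)
\]
near $\cM\setminus\{0\}$. By homogeneity $Df$ satisfies \eqref{A1} with $\mu=0$, and
$Df(D^mu)=|x|^{-\beta}(v+\frac\kappa2\zeta)=\Sigma$. Thus $u\in W^{m,p}(B_1;\bR^N)$
solves the Euler--Lagrange system, and is a local minimizer by convexity. Since
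$\alpha pq\ge n$, we have $|D^mu|^p\notin L^q_{loc}(B_1)$. \qed

\end{document}
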